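# Complete two-loop electric dipole moment of the electron in models with extra Higgs bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** An extended Higgs sector can violate CP invariance and induce an electric dipole moment (EDM) of the electron at two loops. The full result has been known for two doublets, while only Barr–Zee diagrams have been evaluated when triplets are present. We derive the complete two-loop EDM, at first order in the electron Yukawa coupling, for arbitrary scalar multiplets and arbitrary masses. It includes new diagrams generated by the $H^\pm W^\mp Z$ vertex. For the model with two doublets and one complex triplet we also obtain the limit of heavy extra bosons. With masses of 1 TeV and $\tan\beta=10$, the bosonic diagrams reverse the sign of the $t$-quark contribution, and the experimental bound limits the relative phase of the doublet vacuum values to about $2\times10^{-4}$.

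## I. Introduction

The Higgs boson at 125 GeV behaves as the standard model (SM) predicts, but further scalars are not excluded. Their potential may violate CP invariance, which gives the electron an EDM at two-loop level [1]. The present bound is [2]

$$|d_e|<4.1\times10^{-30}\ e\,{\rm cm}.\tag{1}$$

Oshimo [3] studied this effect in a model with two doublets and one complex triplet, whose potential has the supersymmetric form. He evaluated the $t$-quark loop with photon exchange and found values near the older bound of $8.7\times10^{-29}\,e$ cm. Other diagrams of the same order were not included.

For two doublets, bosonic and charged-current diagrams were studied in Refs. [4–6]. Altmannshofer, Gori, Hamer and Patel [7] gave the first complete result, which was later extended to general Yukawa couplings [8, 9]. They showed that the Barr–Zee diagrams are gauge independent only together with the "kite" diagrams, in which three bosons are attached to the electron line. These results do not cover triplets, which bring an $H^\pm W^\mp Z$ vertex, mixing among charged scalars, and off-diagonal $Z$ couplings. The closest work with triplets, by Chen, Chiang and Yagyu [10], includes Barr–Zee diagrams only. Recent studies of other scalar sectors make the same restriction [11].

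In this paper we evaluate all the two-loop diagrams for a general scalar sector. To our knowledge this has not been done before. We adopt the background field gauge and the classification of diagrams of Ref. [7], together with Schwinger's constant-field method [12]. The calculation is then short enough to be given in full.

In sect. II we define the model. In sect. III we give the EDM and compare it with known results. In sect. IV we analyze the model of Ref. [3] for heavy extra bosons. Sect. V is the conclusion, and the loop calculations are in the Appendices.

## II. Model

Let $\varphi$ be real scalar fields in any representation of SU(2)×U(1), with a renormalizable potential $V$. The vacuum value $\varphi_0$ conserves electric charge, and the physical scalars are massive. The fermions are those of the SM. They couple only to doublets, and generation mixing is neglected. The electron Yukawa interaction is

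$$-{\cal L}=\bar L\,\eta(\varphi)\,e_R+{\rm H.c.},\qquad \eta(\varphi_0)=(0,m_e)^T,\quad m_e>0 .$$

The gauge couplings are absorbed into the generators, $[T^a,T^b]=if^{abc}T^c$.

Scalar and vector mass eigenstates of definite charge are described by orthonormal complex vectors $u_s$ and $w_\alpha$, with $w_W=(1,i,0,0)/\sqrt2$. A bar on a label denotes the conjugate vector, that is, the antiparticle. The Goldstone bosons are included, with masses $M_Z$ and $M_W$. With $T_\alpha=w_\alpha^aT^a$, we define

$$T_{s\alpha s'}=u_s^TT_\alpha u_{s'},\qquad C_{s\alpha\beta}=u_s^T\{T_\alpha,T_\beta\}\varphi_0 .\tag{2}$$

The third derivatives of $V$ and the structure constants, contracted with the same vectors, are written $V_{ss's''}$ and $f_{\alpha\beta\gamma}$. The label $k$ denotes neutral scalars, with real $u_k$, and $j$ denotes scalars of charge $+e$. Their Yukawa couplings $\eta_k$ and $\eta_j$ are the lower component of $\eta(u_k)$ and the upper component of $\eta(u_j)$. The lepton couplings to $Z$ are

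$$g_L=g(s_W^2-\tfrac12)/c_W,\qquad g_R=gs_W^2/c_W,\qquad g_\nu=g/2c_W .$$

The model of Ref. [3] is a special case. We write its complex triplet as $\sigma^a(\Sigma_1^a+i\Sigma_2^a)/2$. Its doublets $H_d$ and $H_u$ are taken with hypercharge $1/2$ and rephased to have real vacuum values, whose ratio is $\tan\beta$. The potential is

$$\begin{aligned}V={}&m_d^2|H_d|^2+m_u^2|H_u|^2-(m_{12}^2e^{i\theta}H_d^\dagger H_u+{\rm H.c.})+\tfrac12\sum_rM_{\Sigma r}^2\Sigma_r^a\Sigma_r^a\\&+\sum_r\Sigma_r^a\left[\mu_r(H_d^\dagger\sigma^aH_d+H_u^\dagger\sigma^aH_u)+(\kappa_rH_d^\dagger\sigma^aH_u+{\rm H.c.})\right]+V_4 .\end{aligned}\tag{3}$$

Here $\theta$ is the vacuum phase of Ref. [3], and the other parameters are related to those used there by

$$m_{12}^2=|m_1^2|,\quad M^2_{\Sigma1,2}=M_3^2\mp|m_2^2|,\quad \mu_1-i\mu_2=\lambda\mu_H^*,$$

$$\kappa_1=-\tfrac12e^{i\theta}(m_3+\lambda\mu_\phi^*),\qquad\kappa_2=-\tfrac i2e^{i\theta}(m_3-\lambda\mu_\phi^*).$$

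The quartic part $V_4$ has real coefficients and is invariant under rephasing of each doublet. The top–stop correction is represented by a shift of its $|H_u|^4$ term. With $v_{\Sigma r}=\langle\Sigma_r^3\rangle$, the extremum condition for $\theta$ is

$$m_{12}^2\sin\theta=-\sum_rv_{\Sigma r}\,{\rm Im}\,\kappa_r .\tag{4}$$

We use $H=\cos\beta\,H_d+\sin\beta\,H_u$, with $\langle H^0\rangle=v/\sqrt2$, and $H'=-\sin\beta\,H_d+\cos\beta\,H_u$. Let $O_{1k},\dots,O_{6k}$ be the components of $u_k$ along $\sqrt2\,{\rm Re}H^0$, $\sqrt2\,{\rm Im}H^0$, $\sqrt2\,{\rm Re}H'^0$, $\sqrt2\,{\rm Im}H'^0$, $\Sigma_1^3$, $\Sigma_2^3$. Let $U_{1j},\dots,U_{4j}$ be those of $u_j$ along $H^+,H'^+,\Sigma_1^+,\Sigma_2^+$, where $\Sigma^+=(\Sigma^1-i\Sigma^2)/\sqrt2$. Then

$$\begin{aligned}
\eta_k&=\frac{m_e}{v}\left[O_{1k}+iO_{2k}-\tan\beta\,(O_{3k}+iO_{4k})\right],\qquad \eta_j=\frac{\sqrt2m_e}{v}(U_{1j}-\tan\beta\,U_{2j}),\\
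T_{\bar jWk}&=\frac g2\left[U_{1j}^*(O_{1k}+iO_{2k})+U_{2j}^*(O_{3k}+iO_{4k})\right]-g\sum_rU^*_{r+2,j}O_{r+4,k},\\
T_{\bar jZj'}&=\frac g{c_W}\left[c_W^2\delta_{jj'}-\tfrac12(U_{1j}^*U_{1j'}+U_{2j}^*U_{2j'})\right],\\
C_{kZZ}&=\frac{2M_Z^2}{v}O_{1k},\qquad C_{kW\bar W}=g^2\Big(\frac v2O_{1k}+2\sum_rv_{\Sigma r}O_{r+4,k}\Big).
\end{aligned}\tag{5}$$

The charged Goldstone vector is proportional to $T_W\varphi_0=g(v/2,0,-v_{\Sigma1},-v_{\Sigma2})$. A physical state $j$ is orthogonal to it, which gives $C_{\bar jW\gamma}=0$ and $C_{\bar jWZ}=-gM_ZU_{1j}^*$.

## III. Electric dipole moment

We define the EDM by ${\cal L}=-\frac i2d_e\,\bar e\sigma^{\mu\nu}\gamma_5e\,F_{\mu\nu}$, with $D_\mu=\partial_\mu+iqA_\mu$ and $q=-e$. At two loops and at first order in $\eta$, it is given by

$$d_e=\frac{1}{(16\pi^2)^2}\,{\rm Im}\,(c_B+c_K).\tag{6}$$

The neglected one- and two-loop terms are at least cubic in $\eta$.

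The Barr–Zee part is

$$c_B=\frac12\sum_{s,\alpha}\lambda_{s\alpha}\int_0^\infty\frac{x\,dx\;b_{s\alpha}(x)}{(x+m_s^2)(x+M_\alpha^2)},\tag{7}$$

where the nonzero lepton factors are $\lambda_{k\gamma}=-2e\eta_k$, $\lambda_{kZ}=(g_L+g_R)\eta_k$ and $\lambda_{jW}=g\eta_j/\sqrt2$. The inner loop gives

$$\begin{aligned}b_{s\alpha}={}&\sum V_{\bar s12}T_{\bar1\alpha\bar2}\,\langle n\,z_1z_2\rangle+\sum T_{\bar s21}C_{\bar1\alpha\bar2}\,\langle n\,z_2(z_1-4)\rangle\\&+i\sum C_{\bar s12}f_{\alpha\bar1\bar2}\,\langle n\,(3-\tfrac52z_1z_2)\rangle+b^F_{s\alpha},\end{aligned}\tag{8}$$

$$\langle P\rangle=\int_0^1\frac{dz_1\,P}{z_1m_1^2+z_2m_2^2+z_1z_2x},\qquad z_2=1-z_1,\qquad n=q_2z_2-q_1z_1 .$$

The three sums run over ordered pairs $(1,2)$ of type scalar–scalar, scalar–vector and vector–vector. Antiparticles and Goldstone bosons are included, and the charges obey $q_1+q_2=q_s$.

For the fermion loops, let the Yukawa interaction be $-{\cal L}=\varphi_s^*\bar f'(YP_R+Y'P_L)f$. Let $t_{L,R}$ be the $ff'$ elements of the generator $\alpha$, and $N_f$ the number of colors. Line 1 is $f$ and line 2 is the antiparticle of $f'$. Then

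$$\begin{aligned}b^F_{s\alpha}=2\sum_{f,f'}N_f\Big\langle n\Big\{&Y\left[m_ft_Lz_1(1+z_1)+m_{f'}t_Rz_2(1+z_2)\right]\\&-Y'(m_ft_R+m_{f'}t_L)z_1z_2\Big\}\Big\rangle .\end{aligned}\tag{9}$$

The kite part is a sum over physical scalars only:

$$\begin{aligned}c_K={}&-\sum_k\eta_k\Big\{C_{kZZ}\left[g_Lg_RK_M^{ee}(Z,k,Z)+(g_L^2+g_R^2)K_L^{ee}(Z,Z,k)\right]+\frac{g^2}2C_{kW\bar W}K_L^{\nu e}(W,W,k)\Big\}\\&-\frac g{\sqrt2}\sum_j\eta_jC_{\bar jWZ}\left[g_RK_M^{\nu e}(W,j,Z)+g_\nu K_L^{\nu\nu}(W,Z,j)+g_LK_L^{e\nu}(Z,W,j)\right].\end{aligned}\tag{10}$$

The arguments $(a,b,c)$ are the bosons attached to the lepton line, starting from the outgoing end. The superscripts are the two internal leptons in the same order, with charges $Q_1$ and $Q_2$. The functions are

$$K_M=-\int_0^\infty\!\!dx\int_0^\infty\!\!dy\;G_aG_c\,\omega^2\left[q\,m_b^2+2xy\,(q_aG_a+q_cG_c)\right],\tag{11}$$

$$\begin{aligned}K_L=\int_0^\infty\!\!dx\int_0^\infty\!\!dy\;G_aG_c\Big\{&\frac{\omega^2}2(q\,m_b^2-Q_1y+Q_2x)-\frac{Q_1\tau}6\\&+q_a\,xy\,G_a\Big(\omega^2-\frac{\tau G_c}6\Big)+q_b\,xy\,\omega^2\Big(\frac2R-\frac{G_c}2\Big)\Big\},\end{aligned}\tag{12}$$

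where

$$G_a=\frac1{x+m_a^2},\quad G_c=\frac1{y+m_c^2},\quad q_a=q-Q_1,\quad q_b=Q_2-Q_1,\quad q_c=q-Q_2,$$

$$R=\sqrt{(x+y+m_b^2)^2-4xy},\qquad\omega=\frac2{x+y+m_b^2+R},\qquad\tau=3\omega-xy\,\omega^3 .$$

All these integrals converge.

To derive Eq. (6), we use the background Feynman gauge and expand about the loop-corrected vacuum. Tadpoles and tree-level scalar–vector mixing are then absent. At first order in $\eta$ the open lepton line has exactly one Yukawa vertex, and there are three cases.

1. The vertex is the mass insertion. Only vectors are then attached to the line, and scalars occur only in a one-loop vector self-energy. Its two vertices are conjugate to each other or have a real product. These diagrams affect only the magnetic moment. The one-loop correction to $m_e$ is real for the same reason.
2. The vertex emits a scalar, and one vector is attached to the line. The two are joined by a one-loop bubble. This gives $c_B$ (Appendix A).
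3. The vertex emits a scalar, and two vectors are attached. The three are joined by the vertex $C$. This gives $c_K$ (Appendix B).

Goldstone bosons drop out of the third case. The neutral one has no coupling to two vectors. For the charged one, $\eta_GC_{\bar GW\alpha}$ is a real multiple of $\varphi_0^TT_W^\dagger\{T_W,T_\alpha\}\varphi_0$. This is real because the operator is diagonal in the isospin basis, with real eigenvalues. The photon has no vertex $C$ with a physical scalar, so Eq. (10) lists all the remaining diagrams.

The second line of Eq. (10) is absent when there are only doublets. In the model (3) it is proportional to $\tan\beta\,{\rm Im}(U_{2j}U_{1j}^*)$. Unitarity of $U$ and the Cauchy–Schwarz inequality give $\sum_j|{\rm Im}(U_{2j}U_{1j}^*)|\le\sqrt{1-1/\rho}$, where $\rho$ is the tree-level $\rho$ parameter.

We now compare with the two-doublet results of Ref. [7] at gauge parameter $\xi=1$. Define

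$$\Phi(r)=\int_0^1\frac{dz}{z(1-z)-r}\ln\frac{z(1-z)}r .$$

For photon exchange, the $W$ and Goldstone loops in Eq. (8) sum to a multiple of $\langle16M_W^2-(12M_W^2+2m_k^2)z_1z_2\rangle$. With $w=M_W^2/m_k^2$, its integral in Eq. (7) is

$$16w\Phi(w)-2(1+6w)\left[w\Phi(w)-2-\ln w\right].$$

This reproduces Eq. (30) of Ref. [7], including sign and normalization. The fermion and charged-scalar loops likewise reproduce its Eqs. (24) and (27). The term with the pseudoscalar $t$ coupling in Ref. [3] is six times smaller than this result. For $W$ exchange, Eq. (9) reproduces the logarithms in Eqs. (17) and (18) of Ref. [9].

For the neutral kites, let $M_V$ be the vector mass and $\ell=\ln(m_k^2/M_V^2)$. Equations (11) and (12) give

$$\begin{aligned}m_k\gg M_V:\quad&K_L^{ee}\simeq\frac q{m_k^2}\Big(-\frac{\ell^2}2+\frac\ell2-\frac74\Big),&&K_L^{\nu e}\simeq\frac q{m_k^2}\Big(\frac{3\ell^2}2-2\ell-3+\frac{2\pi^2}3\Big),\\m_k\ll M_V:\quad&K_L^{ee}\simeq-\frac q{M_V^2},&&K_M^{ee}\simeq\frac{q\,m_k^2}{M_V^4}\Big(2\ell+1+\frac{\pi^2}3\Big).\end{aligned}$$

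These agree, including the constants, with the expansions of Eqs. (38) and (39) of Ref. [7]. We know of no earlier result with which to compare the charged kites.

## IV. Analyses for heavy Higgs bosons

We apply Eq. (6) to the model (3). The mass $M$ of $H'$, the triplet masses and the trilinear couplings are taken to be of a common order, much larger than $v$, with $\tan\beta$ fixed. The trilinear terms are

$$\Sigma_r^a\left[a_rH^\dagger\sigma^aH+a_r'H'^\dagger\sigma^aH'+(\hat\kappa_rH^\dagger\sigma^aH'+{\rm H.c.})\right],$$

where $a_r,a_r'=\mu_r\pm\sin2\beta\,{\rm Re}\,\kappa_r$ and ${\rm Im}\,\hat\kappa_r={\rm Im}\,\kappa_r$. CP violation enters through

$$\epsilon_r=\frac{v^2a_r\,{\rm Im}\,\kappa_r}{M^2M_{\Sigma r}^2},\qquad\epsilon_r'=\frac{v^2a_r'\,{\rm Im}\,\kappa_r}{M^2M_{\Sigma r}^2}.$$

At leading order $v_{\Sigma r}=a_rv^2/2M_{\Sigma r}^2$ and $M^2=2m_{12}^2/\sin2\beta$. Equation (4) then gives

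$$\epsilon\equiv\epsilon_1+\epsilon_2=-\theta\sin2\beta .\tag{13}$$

We write $d_e/e=\hat d\;e^2m_e/(16\pi^2v)^2$, where the factor multiplying $\hat d$ is $6.5\times10^{-28}$ cm for $\alpha=1/129$. Up to higher orders in $v/M$, Appendix C gives

$$\hat d=\epsilon\tan\beta\Big(S-\frac3{4c_W^2}\ln\frac{M^2}{M_W^2}\Big)+\epsilon\cot\beta\;S_t+\tan\beta\sum_r(\epsilon_rI_r+\epsilon_r'J_r).\tag{14}$$

The constants $S$ and $S_t$ depend only on SM masses. For $m_h=125$ GeV, $m_t=173$ GeV, $M_W=80.4$ GeV and $M_Z=91.2$ GeV, with lighter fermions omitted, they are $S\simeq-7.25$ and $S_t\simeq15.6$. The logarithm is the known one associated with the dimension-six Yukawa operator [7, 13].

The dependence on the triplet masses is new. Suppressing the index $r$, it is

$$I=\lim_{\Lambda\to0}\Big[\frac{M^2M_\Sigma^2}2\int_{\Lambda^2}^\infty\frac{N_H\,dx}{x+M^2}+\frac3{4c_W^2}\ln\frac{M^2}{\Lambda^2}\Big],\qquad J=\frac{M^2M_\Sigma^2}2\int_0^\infty\frac{N_{H'}\,dx}{x+M^2},$$

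$$\begin{aligned}N_X={}&\frac{3\,p_{XX}}{s_W^2c_W^2(x+M_\Sigma^2)}+\frac{3(p_{\Sigma X}+p_{X\Sigma}-2p_{XX})}{c_W^2(M_\Sigma^2-m_X^2)}\\&+\frac{p_{\Sigma X}-2p_{X\Sigma}+4p_{\Sigma\Sigma}-3p_{XX}}{s_W^2(M_\Sigma^2-m_X^2)} .\end{aligned}\tag{15}$$

Here $p_{12}=\langle z_1^2z_2\rangle$ for masses $m_1$ and $m_2$, with $m_H=0$ and $m_{H'}=M$.

For $M_\Sigma\gg M$ one finds $I=0$ and $J=-3[\Phi(1)-2]/4c_W^2$, where $\Phi(1)\simeq2.344$. The value of $J$ agrees with the corresponding limit of Eqs. (27)–(29) of Ref. [7]. For $M_\Sigma=M$,

$$\begin{aligned}I&=\frac{\pi^2-9}{4c_W^2}+\frac1{s_W^2}\Big[\Phi(1)-\frac{\pi^2}6-\frac{11}8\Big]\simeq-2.75,\\J&=\frac{5\Phi(1)-12}{4c_W^2}+\frac{15-7\Phi(1)}{12s_W^2}\simeq-0.62 .\end{aligned}\tag{16}$$

As an example, take $M=M_{\Sigma r}=1$ TeV and $\tan\beta=10$. Then

$$\hat d\simeq-147\,\epsilon-6.2\,(\epsilon_1'+\epsilon_2'),$$

whereas the $t$-quark loop alone gives $+111\,\epsilon$. The bosonic diagrams are more than twice as large as this loop and have the opposite sign. If $a_r'\simeq a_r$, Eqs. (1) and (13) give

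$$d_e\simeq2.0\times10^{-26}\,\theta\;e\,{\rm cm},\qquad|\theta|\lesssim2\times10^{-4}.\tag{17}$$

As in Eq. (1) itself, we assume that the electron EDM is the only CP-violating source in the molecule.

## V. Conclusion

We have obtained the complete two-loop EDM of the electron, Eqs. (6)–(12), for arbitrary scalar multiplets and masses. The formula needs only the mass eigenstates and their cubic couplings. It therefore applies to the model of Ref. [3], to the extended Georgi–Machacek model of Ref. [10], and to models with any number of doublets and singlets.

For two doublets and a complex triplet, we have also found the heavy-mass limit, Eq. (14). It shows that the $t$-quark loop alone can give the wrong sign for the EDM. The benchmark points of Ref. [3] have extra bosons near 200 GeV and lie outside this limit. They require a numerical evaluation of Eq. (6), which we have not carried out. Generation mixing and hadronic EDMs are also left untreated.

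## Appendix A: Barr–Zee diagrams

We work in Euclidean space, to first order in a constant background field $F_{\mu\nu}$. For charge $q$, let $\Pi_\mu=-iD_\mu$ and ${\cal F}=\frac i2\gamma_\mu\gamma_\nu F_{\mu\nu}$. Then $[\Pi_\mu,\Pi_\nu]=iqF_{\mu\nu}$ and $(\gamma\cdot\Pi)^2=\Pi^2+q{\cal F}$. Since ${\cal F}$ continues to $\frac12\sigma^{\mu\nu}F_{\mu\nu}$, a term $c\,\bar e_L{\cal F}e_R+{\rm H.c.}$ in the Euclidean Lagrangian gives $d_e={\rm Im}\,c$. To find $c$ we may choose $F$ with ${\cal F}P_L=0$.

From here on $\varphi$ and $A$ denote fluctuations. The gauge-fixing term is $\frac12(D\cdot A^a-i\varphi^TT^a\varphi_0)^2$. With ghosts $\chi$, the cubic interactions are

$$\begin{aligned}{\cal L}_3={}&\tfrac16V'''\varphi^3-iA_\mu^a(D_\mu\varphi)^TT^a\varphi+\tfrac12\varphi^T\{T^a,T^b\}\varphi_0\,A^a_\mu A^b_\mu\\&+f^{abc}\left[(D_\mu A_\nu)^aA_\mu^bA_\nu^c+(D_\mu\bar\chi)^aA_\mu^b\chi^c\right]+\varphi^TT^bT^a\varphi_0\,\bar\chi^a\chi^b .\end{aligned}$$

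Every kernel is a straight Wilson line times a translation-invariant function, whose Fourier transform we call its symbol. Symbols of parallel lines are convolved. Symbols of successive operators combine as

$$P\star P'=PP'+\tfrac i2qF_{\mu\nu}\,\partial_\mu P\,\partial_\nu P' .$$

With $G=1/(l^2+m^2)$, the scalar, vector and fermion propagators have the symbols

$$G,\qquad G_{\mu\nu}=G\delta_{\mu\nu}-2iqF_{\mu\nu}G^2,\qquad(m-i\gamma\cdot l)G-\tfrac q2\{m-i\gamma\cdot l,{\cal F}\}G^2 .$$

The commutator of the $\Pi_\mu$ gives $\Pi_\mu G_{\mu\nu}=G\Pi_\nu$ and $G_{\mu\nu}\Pi_\nu=\Pi_\mu G$.

A bubble adds $\varphi\,\Gamma_\mu A_\mu$ to the action, where $-\Gamma_\mu$ is the correlator of $\partial{\cal L}_3/\partial\varphi$ and $\partial{\cal L}_3/\partial A_\mu$. Covariance implies

$$\Gamma_\mu=a(\Pi^2)\Pi_\mu+\frac{i\,b(p^2)}{16\pi^2}\,p_\nu F_{\nu\mu}.\tag{A1}$$

The first term contains all the divergences. By the identities above, it delivers a pure gauge field to the lepton line. It therefore leaves only a mass term and no dipole.

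For the second term, the vector can be attached on either side of the Yukawa vertex. On each side the angular average of the lepton propagator with $p_\nu F_{\nu\mu}\gamma_\mu$ gives ${\cal F}/2$. The two generators add up to $\lambda_{s\alpha}$, which yields Eq. (7).

To extract $b$, note that the symbol of the first term of Eq. (A1) is $ap_\mu+iq_sa'p_\nu F_{\nu\mu}$. The symbols of $\Pi_\mu G$ and $G\Pi_\mu$ are $l_\mu G\pm iql_\nu F_{\nu\mu}G^2$. Feynman parameters then give the following values of $b$.

| Kernel | $b$ |
|---|---|
| $(G_1\Pi_\mu)G_2$ | $\langle nz_1z_2\rangle$ |
| $G_1(G_2\Pi_\mu)$ | $-\langle nz_1z_2\rangle$ |
| $(\Pi_\mu G_1)G_2$ | $\langle(n+2q_1)z_1z_2\rangle$ |
| $(\Pi_\rho G_1)G_{2,\rho\mu}$ | $\langle nz_2(z_1-2)\rangle$ |
| $(G_{1,\lambda\rho}G_{2,\lambda\mu})\Pi_\rho$ | $-2\langle n\rangle$ |

The three bosonic contractions of ${\cal L}_3$ are

$$\begin{aligned}\Gamma^{SS}_\mu&=V_{\bar s12}T_{\bar1\alpha\bar2}\,(G_1\Pi_\mu)G_2,\\\Gamma^{SV}_\mu&=T_{\bar s21}C_{\bar1\alpha\bar2}\left[G_1(G_2\Pi_\mu)+2(\Pi_\rho G_1)G_{2,\rho\mu}\right],\\\Gamma^{VV}_\mu&=iC_{\bar s12}f_{\alpha\bar1\bar2}\left[(4-\tfrac12)G_1(G_2\Pi_\mu)-2(G_{1,\lambda\rho}G_{2,\lambda\mu})\Pi_\rho+(\Pi_\rho G_1)G_{2,\rho\mu}\right].\end{aligned}$$

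The term $-\frac12$ is the ghost loop, to which only the part of the scalar–ghost vertex symmetric in $a,b$ contributes. The last line gives $\langle n(4-2z_2-\frac52z_1z_2)\rangle$. Both $n$ and $f$ are odd under $1\leftrightarrow2$, so $2z_2$ may be replaced by 1. This proves Eq. (8).

For fermions, $\Gamma_\mu=-i\,{\rm tr}[(YP_R+Y'P_L)S_f\gamma_\mu(t_LP_L+t_RP_R)S_{f'}]$, where $S_f$ is the propagator. We use ${\rm tr}[{\cal F}\gamma_\mu\gamma_\nu]=4iF_{\nu\mu}$. The terms proportional to $m_f$ give

$$m_fYt_L\langle2q_sz_1^2z_2-4q_1z_1^2+2q_2z_1z_2\rangle+m_fY't_R\langle2q_sz_1^2z_2-2q_2z_1z_2\rangle .$$

The two brackets equal $2\langle nz_1(1+z_1)\rangle$ and $-2\langle nz_1z_2\rangle$. Charge conjugation gives the terms proportional to $m_{f'}$, which completes Eq. (9).

As a check for arbitrary masses and charges, add $\frac12\zeta^a_{bc}A_\mu^bA_\mu^c$ to the gauge-fixing function. For a physical $s$, the vector, Goldstone–vector and ghost loops change $b$ by a common factor times

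$$\langle n\,[\,z_2(z_1-2)-\tfrac12z_2(z_1-4)-\tfrac12z_1z_2\,]\rangle=0 .$$

## Appendix B: Kite diagrams

Each internal lepton gives $(\gamma\cdot\Pi)^{-1}$, and the boson vertex gives $-C$. Let the leptons carry momenta $l_1$ and $l_2$. We put

$$x=l_1^2,\quad y=l_2^2,\quad t=l_1\cdot l_2,\quad W=xy-t^2,\quad G_b=\frac1{(l_1-l_2)^2+m_b^2}.$$

With $s_i=\gamma\cdot l_i/l_i^2$, the Dirac string is $\gamma_\mu s_1s_2\gamma_\mu$ for $K_M$ and $\gamma_\mu s_1\gamma_\mu s_2$ for $K_L$. The mirror image of the latter occurs only for two $Z$ bosons and gives the same function.

On shell $\Pi^2=-q{\cal F}$. The dipole coefficient is therefore the coefficient of ${\cal F}$ at zero external momentum $p$, minus $q$ times the coefficient of $p^2$. These integrals converge, so we work in four dimensions. Averaging over orientations gives

$$l_{1\mu}l_{2\nu}\to\tfrac14t\,\delta_{\mu\nu},\qquad i(l_{1\mu}F_{\mu\nu}l_{2\nu})(\gamma\cdot l_1)(\gamma\cdot l_2)\to\tfrac16W{\cal F}.$$

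All terms below are in units of $G_aG_bG_c/xy$.

*The $p^2$ term.* Route $p$ through the leptons. The $p^2$ coefficient of the scalar part of $s_1s_2$ is $-t(l_1-l_2)^2/2x^2y^2$. It contributes $2qt(l_1-l_2)^2/xy$ to $K_M$ and $-qt(l_1-l_2)^2/xy$ to $K_L$.

*Field terms in $K_M$.* Since $\gamma_\mu{\cal F}\gamma_\mu=0$, only the spin terms of the two vector propagators survive. They give $-4t(q_aG_a+q_cG_c)$.

*Spin terms in $K_L$.* Using $\gamma_\mu\{\gamma\cdot l,{\cal F}\}\gamma_\mu=2\{\gamma\cdot l,{\cal F}\}$, the leptons give $-Q_1t/x+Q_2t/y$. The vectors give $2t(q_aG_a+q_bG_b)$.

*Star-product terms in $K_L$.* These are linear in the three independent charges. It thus suffices to send a unit charge along three independent paths.

- Along the two leptons, $\frac i2F_{\mu\nu}\partial_\mu s_1\partial_\nu s_2\to W{\cal F}/3x^2y^2$. The contribution is $-2W/3xy$.
- Along $c$ and then $a$, the product gives $2i(l_{1\mu}F_{\mu\nu}l_{2\nu})G_a^2G_c^2$. The contribution is $-\frac23WG_aG_c$.
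- Along lepton 2, $b$ and $a$, we integrate by parts in $l_2$. The terms with a derivative of $G_a$ repeat the previous result. The remaining term is $iF_{\mu\nu}l_{2\mu}\gamma_\nu G_aG_bG_c^2/y$, which contributes $-tG_c$.

For general charges the sum is $-\frac23W(Q_1/xy+q_aG_aG_c)-q_btG_c$. A direct evaluation for the fourth path, along $c$, $b$ and lepton 1, gives $-2W/3xy+tG_c$, as linearity requires.

Finally we use the Gegenbauer expansion [14], $G_b=\sum_N\omega^{N+1}(xy)^{N/2}U_N(t/\sqrt{xy})$, where $U_N$ is the Chebyshev polynomial of the second kind. The averages over the relative angle are

$$tG_b\to\tfrac12xy\,\omega^2,\quad tG_b^2\to\frac{xy\,\omega^2}R,\quad WG_b\to\tfrac14xy\,\tau,\quad t(l_1-l_2)^2G_b\to-\tfrac12m_b^2\,xy\,\omega^2 .$$

The measure is $xy\,dx\,dy/(16\pi^2)^2$, and Eqs. (11) and (12) follow.

## Appendix C: Expansion for heavy Higgs bosons

In the kites and in the second and third terms of Eq. (8), a heavy scalar brings a coupling suppressed by $v/M$ in addition to its propagator. It does not contribute at order $v^2/M^2$. Heavy exchange with a fermion loop is of order $m_f^2/M^2$ and has no phase at that order. We split the remaining integral in Eq. (7) at $x=\Lambda^2$, with $v\ll\Lambda\ll M$.

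*The region $x<\Lambda^2$.* Eliminating the triplets gives the quartic term $-\sum_r(a_r\hat\kappa_r/M_{\Sigma r}^2)|H|^2H^\dagger H'+{\rm H.c.}$ Eliminating $H'$ then gives

$$\eta=\frac{\sqrt2m_e}vH\Big[1+i\epsilon\tan\beta\,\frac{|H|^2-v^2/2}{v^2}\Big].$$

The $t$ quark receives the same factor with $\cot\beta$ in place of $\tan\beta$. No other CP-odd operator arises at this order.

The light boson $h$ thus has ${\rm Im}\,\eta_h=\epsilon\tan\beta\,m_e/v$. There are also contact vertices with $G^+G^-$ and $hG^+$, where $G^\pm$ is the Goldstone boson. In Eq. (7) a contact vertex takes the place of $-\eta_sV_{\bar s12}/(x+m_s^2)$. With $t_W=s_W/c_W$, the bosonic Barr–Zee coefficients of $\epsilon\tan\beta$ are

$$\begin{aligned}\hat d_\gamma&=-\int_0^{\Lambda^2}\frac{dx}{x+m_h^2}\big\langle M_W^2(16-12z_1z_2)+2xz_1z_2\big\rangle,\\\hat d_Z&=\frac{4s_W^2-1}{4s_W^2}\int_0^{\Lambda^2}\frac{x\,dx\,\big\langle M_W^2[12-4t_W^2-(10-2t_W^2)z_1z_2]+(1-t_W^2)xz_1z_2\big\rangle}{(x+m_h^2)(x+M_Z^2)},\\\hat d_W&=\frac1{2s_W^2}\int_0^{\Lambda^2}\frac{x\,dx}{x+M_W^2}\langle z_1^2z_2\rangle .\end{aligned}$$

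The loop masses are $(M_W,M_W)$ in the first two lines and $(M_W,m_h)$ in the third. The values are listed below. The kite entries use the closed forms of Ref. [7] for the same diagrams at $\xi=1$.

| Contribution | Constant | Coefficient of $\ln(\Lambda^2/M_W^2)$ |
|---|---|---|
| $t$ loop, $\gamma$ and $Z$ exchange | $10.95$ | $0$ |
| $\hat d_\gamma$ | $-19.17$ | $-2$ |
| $\hat d_Z$ | $-1.15$ | $(4s_W^2-1)(1-t_W^2)/4s_W^2$ |
| $\hat d_W$ | $-2.95$ | $1/4s_W^2$ |
| $WWh$ kite | $5.61$ | $0$ |
| $ZZh$ kites | $-0.54$ | $0$ |
| Sum | $S=-7.25$ | $-3/4c_W^2$ |

The pseudoscalar $t$ coupling in Eq. (9) gives $S_t=15.33+0.29$, from $\gamma$ and $Z$ exchange respectively.

*The region $x>\Lambda^2$.* Here the vectors are massless and we expand to first order in $v$. The quartic couplings are real, so a phase arises only if the lepton emits $H'$. The phase comes from $a_r\hat\kappa_r^*$ if the doublet in the loop is $X=H$, and from $a_r'\hat\kappa_r^*$ if it is $X=H'$.

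Suppose first that $v$ is inserted in the loop. Rephase $X$ so that its coupling $a_X$ to $\Sigma$ and $\langle H\rangle$ is real, and put $\delta=a_Xv/(M_\Sigma^2-m_X^2)$. With $X_R=\sqrt2\,{\rm Re}X^0$, the passage to mass eigenstates is

$$X^+\to X^++\delta\Sigma^+,\quad\Sigma^+\to\Sigma^+-\delta X^+,\quad X_R\to X_R-\delta\Sigma^3,\quad\Sigma^3\to\Sigma^3+\delta X_R .$$

We substitute this into the vertex $H'^\dagger\sigma^aX\Sigma^a$ and into the gauge vertices in the first term of Eq. (8). The lepton factors for $B$, $W^3$ and $W$ are $-3g'/2$, $-g/2$ and $g/\sqrt2$. Their contributions to $e^2(M_\Sigma^2-m_X^2)N_X$ are, in that order,

$$3g'^2(p_{\Sigma X}+p_{X\Sigma}-2p_{XX}),\quad g^2(4p_{\Sigma\Sigma}-p_{\Sigma X}-p_{X\Sigma}-2p_{XX}),\quad g^2(2p_{\Sigma X}-p_{X\Sigma}-p_{XX}).$$

The result is a divided difference, so it remains valid for degenerate masses.

If instead $v$ converts the emitted $H'$ into $\Sigma$, the loop contains two $X$ lines. The same three vectors then contribute $(3g'^2+g^2+2g^2)\,p_{XX}/(x+M_\Sigma^2)$ to $e^2N_X$. Altogether we obtain Eq. (15), and this region adds to $\hat d$ the term

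$$\frac{v^2\tan\beta}2\sum_r{\rm Im}\,\kappa_r\int_{\Lambda^2}^\infty\frac{a_rN_H+a_r'N_{H'}}{x+M^2}\,dx .$$

At small $x$, $N_H\simeq-3/(2c_W^2M_\Sigma^2x)$. The dependence on $\Lambda$ therefore cancels between the two regions, which gives Eq. (14).

For $M_\Sigma=M=1$, the integrals of $p_{\Sigma H}$, $p_{H\Sigma}$ and $p_{\Sigma\Sigma}$ with weight $1/(x+1)$ are $\frac14$, $\frac{\pi^2}6-\frac54$ and $\frac12\Phi(1)-1$. The mass derivatives needed for $J$ follow from $(1-4r)\Phi'(r)=2\Phi(r)+2\ln r/r$. These give Eq. (16).
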